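\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemm}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Symb}{\operatorname{\overline{Sym}}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sS}{\mathsf S}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\TT}{\widehat{\mathbb T}}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\rprod}{\mathop{\overrightarrow{\prod}}\limits}
\newcommand{\lprod}{\mathop{\overleftarrow{\prod}}\limits}

\begin{document}

\noindent{\LARGE\bf Nested Bethe vectors for all normal orderings\par}
\begin{center}
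Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We expand the vector-valued weight functions (off-shell nested Bethe vectors) of evaluation modules over $Y(\gl_n)$ and $U_q(\widetilde{\gl_n})$ in the Poincar\'e--Birkhoff--Witt basis of an arbitrary normal ordering. We also prove a trigonometric version of the Kosmakov--Tarasov recursion, and find all normal orderings for which the rational coordinates are symmetrizations of a single product.

\section{Introduction}
Vector-valued weight functions come from the nested algebraic Bethe ansatz \cite{KR}. They produce eigenvectors of transfer matrices and integrands for solutions of the quantized Knizhnik--Zamolodchikov equations \cite{TV2}, and they are related to stable envelopes \cite{RTV}. The weight function of a tensor product is assembled from those of its factors \cite[Theorem~3.5]{TV1}. So the basic problem is to compute it for one evaluation Verma module.

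For the Yangian $Y(\gl_n)$, the rational case, one asks for its coordinates in a basis
\begin{equation}\label{basis}
\Bigl\{\,\prod_{i>j}e_{ij}^{c_{ij}}\,v,\quad c_{ij}\in\mathbb Z_{\geq0}\Bigr\},
\end{equation}
where $v$ is the highest weight vector and the factors follow a normal ordering: $e_{ij}$ stands between $e_{ik}$ and $e_{kj}$ whenever $i>k>j$. For the quantum loop algebra $U_q(\widetilde{\gl_n})$, the trigonometric case, the $e_{ij}$ are replaced by quantum root vectors.

Tarasov and Varchenko \cite{TV1} found, in both cases, recursions for the subalgebras $\gl_1\oplus\gl_{n-1}$ and $\gl_{n-1}\oplus\gl_1$. Kosmakov and Tarasov \cite{KT1,KT2} found a recursion for every subalgebra $\gl_m\oplus\gl_{n-m}$ in the rational case. Two questions remained. First, iterating their recursion reaches fewer than $4^n$ bases \eqref{basis}, while the logarithm of the number of these bases grows like $n^2$. Second, their argument needs the generators $e_{ij}$, $j\leq m<i$, to commute. This fails for the $q$-analogues, and the trigonometric case is left open in \cite{KT1,KT2}.

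Our main result, Theorem \ref{main}, gives the coordinates for every normal ordering, in both the rational and the trigonometric case. Each coordinate is a symmetrization of a product of $n-2$ local weight functions. The $k$-th of them depends on two adjacent groups of Bethe variables and on the $k$-th component of the highest weight. It is a partition function of the six-vertex model on a Young diagram, with boundary data read off from the ordering. In the trigonometric case the basis is Lusztig's.

The formulae of \cite{TV1,KT2} have a more special shape: a symmetrization of a single product of linear factors. Theorem \ref{split} proves the trigonometric recursion of this shape for every $\gl_m\oplus\gl_{n-m}$, with entries of the $L$-operator as root vectors. Theorem \ref{crit} shows that in the rational case this shape is possible if and only if the ordering avoids one explicit pattern. At least $2^{cn^2}$ bases, with $c>0$, avoid it. The first basis that does not occurs for $n=4$.

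Other descriptions of Bethe vectors use projections of currents \cite{KPT,OPS}, or recursions that add one parameter at a time \cite{LP,LPR}. We start from the action of the raising operators on Bethe vectors, which is known from the zero mode method \cite{LP}. We then solve the resulting recursion for the pairings of the weight function with monomials in the Chevalley generators. The tools are standard: Lusztig's form \cite{L}, used through its values on words as in \cite{Le}, the shuffle product \cite{FO}, the stochastic six-vertex model \cite{GS,BCG}, and exchange relations of the kind used in \cite{RTV,KT2}.

\section{Notations}
Let $q$ be an indeterminate. Set
\[
\epsilon=q-q^{-1},\qquad (c)_q!=\prod_{i=1}^c(1+q^2+\dots+q^{2i-2}),\qquad g(u,w)=\frac{qu-q^{-1}w}{u-w}.
\]
If an argument of $g$ is a collection of variables, we take the product over that collection. Superscripts in parentheses indicate tensor factors. The trigonometric $R$-matrix
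\[
R(u,w)=g(u,w)\sum_aE_{aa}\otimes E_{aa}+\sum_{a\ne b}E_{aa}\otimes E_{bb}
+\frac{\epsilon}{u-w}\sum_{a<b}\bigl(uE_{ab}\otimes E_{ba}+wE_{ba}\otimes E_{ab}\bigr)
\]
acts in $\mathbb C^n\otimes\mathbb C^n$ and satisfies the Yang--Baxter equation.

The algebra $U_q(\gl_n)$ is generated by the entries of an upper triangular matrix $L^+$ and a lower triangular matrix $L^-$, with $L^\pm_{aa}=k_a^{\pm1}$. Its relations say that $T(u)=L^+-xu^{-1}L^-$ satisfies
\begin{equation}\label{RTT}
R^{(12)}(u,w)\,T^{(1)}(u)\,T^{(2)}(w)=T^{(2)}(w)\,T^{(1)}(u)\,R^{(12)}(u,w).
\end{equation}
The matrix $T(u)$ describes the action of $U_q(\widetilde{\gl_n})$ in evaluation modules with evaluation point $x$. Define the Chevalley generators by $L^+_{a,a+1}=\epsilon f_ak_a$ and $L^-_{a+1,a}=-\epsilon k_a^{-1}e_a$. Then $[e_a,f_b]=\delta_{ab}(K_a-K_a^{-1})/\epsilon$, where $K_a=k_ak_{a+1}^{-1}$.

Let $U^-$ be the subalgebra generated by the $f_a$, graded by $\deg f_a=\alpha_a$. For $\xi=\sum_a\xi_a\alpha_a$ we put $\alpha_a\cdot\xi=2\xi_a-\xi_{a-1}-\xi_{a+1}$, with $\xi_0=\xi_n=0$. Define operators $\partial_a,\partial'_a$ on $U^-$ by $\partial_af_b=\partial'_af_b=\delta_{ab}$ and
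\[
\partial_a(\varphi\psi)=(\partial_a\varphi)\psi+q^{\alpha_a\cdot\deg\varphi}\varphi\,\partial_a\psi,\qquad
\partial'_a(\varphi\psi)=q^{\alpha_a\cdot\deg\psi}(\partial'_a\varphi)\psi+\varphi\,\partial'_a\psi.
\]
The algebra $U^-$ has a nondegenerate symmetric bilinear form such that
\[
(1,1)=1,\qquad (f_a\varphi,\psi)=(\varphi,\partial_a\psi),\qquad(\varphi f_a,\psi)=(\varphi,\partial'_a\psi).
\]
It is the form of \cite[Sections 1.2 and 33.1]{L}, rescaled so that $(f_a,f_a)=1$.

Let $v$ be the highest weight vector of the Verma module, with $k_av=\kappa_av$ and $\kappa_a=q^{\Lambda^a}$. Put $y_a=x\kappa_a^{-2}$. Then
\[
T_{ab}(u)v=0\quad(a>b),\qquad T_{aa}(u)v=\kappa_a(1-y_a/u)\,v.
\]
We treat $x,\kappa_1,\dots,\kappa_n$ as independent variables. The final formulae are Laurent polynomial in them, so they hold for a singular weight vector in any module.

Fix $\xi$ with $\xi_a\in\mathbb Z_{\geq0}$, and variables $t=(t^1,\dots,t^{n-1})$, where $t^a=(t^a_1,\dots,t^a_{\xi_a})$. To each $t^a_i$ attach a copy of $\mathbb C^n$, called the line $a_i$ of level $a$. Set
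\[
\mathbb T^{[a]}=\rprod_iT^{(a_i)}(t^a_i),\qquad
\mathbb R=\lprod_a\ \lprod_{b<a}\ \rprod_i\ \lprod_l R^{(a_i,b_l)}(t^a_i,t^b_l),
\]
where a right arrow means that the index increases from left to right. By \eqref{RTT},
\begin{equation}\label{TT}
\TT:=\mathbb T^{[1]}\cdots\mathbb T^{[n-1]}\,\mathbb R=\mathbb R\;\mathbb T^{[n-1]}\cdots\mathbb T^{[1]}.
\end{equation}
By the Yang--Baxter equation, every reduced decomposition of this rearrangement of lines gives the same $\mathbb R$. Let $\mathbb B_\xi(t)$ be the entry of $\TT$ with row index $a$ and column index $a+1$ on every line of level $a$. The weight function is $\mathbb B_\xi(t)v$. Define $B_\xi(t)\in U^-$, of degree $\xi$, by
\[
\mathbb B_\xi(t)\,v=\prod_a(\epsilon\kappa_a)^{\xi_a}\,B_\xi(t)\,v.
\]

In the rational case we take
\[
R(u,w)=1+\frac{P}{u-w},\quad g(u,w)=\frac{u-w+1}{u-w},\quad T_{ab}(u)=(u-x)\delta_{ab}+e_{ba},\quad y_a=x-\Lambda^a,
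\]
where $P$ is the flip, and put $B_\xi(t)v=\mathbb B_\xi(t)v$. This is the weight function of \cite{KT2} multiplied by $\prod_{a,i}(t^a_i-x)$. It arises in the \emph{rational limit}: replace $x$ and every spectral variable $z$ by $q^{2x}$ and $q^{2z}$, and let $q\to1$. Indeed, $R$ and $\epsilon^{-1}T$ then tend to their rational versions, and the Verma module degenerates flatly, with $f_a\to e_{a+1,a}$.

For a function $F(t)$, let $\Symb F$ be the sum of
\[
F(t)\prod_a\prod_{i<j}g(t^a_j,t^a_i)
\]
over all permutations of variables within the levels. The shuffle product of functions symmetric within the levels is
\[
(F*G)(t)=\sum_{t=t'\sqcup t''}F(t')\,G(t'')\prod_ag(t''^{\,a},t'^{\,a})\,g(t'^{\,a+1},t''^{\,a}).
\]
If $t'$ consists of initial segments of the $t^a$ and $t''$ consists of the remaining variables, then for any $F,G$,
\begin{equation}\label{symsh}
\Symb F*\Symb G=\Symb\Bigl[F(t')\,G(t'')\prod_ag(t'^{\,a+1},t''^{\,a})\Bigr].
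\end{equation}
Unless we say otherwise, we work in the trigonometric case.

\section{Action of the raising operators}
For variables $t_1,\dots,t_r$ of one level, let $\sigma_i$ interchange $t_i$ and $t_{i+1}$. Set
\[
H_i=q+g(t_i,t_{i+1})(\sigma_i-1)=g(t_i,t_{i+1})\,\sigma_i-\frac{\epsilon t_{i+1}}{t_i-t_{i+1}}.
\]
Let $\bar H_i$ be the same operator with $q$ replaced by $q^{-1}$. This replacement turns $g(u,w)$ into $g(w,u)$.

\begin{lemm}\label{hecke}
One has $\Symb[(H_iF)\,G]=\Symb[F\,H_iG]$. If $D$ is symmetric in $t_1,\dots,t_{r-1}$, and $D^{(i)}$ denotes $D$ with $t_i$ moved to the last place, then
\begin{equation}\label{hsum}
\sum_{i=1}^rq^{1-i}H_i\cdots H_{r-1}D=\sum_{i=1}^rD^{(i)}\prod_{j\ne i}g(t_i,t_j).
\end{equation}
\end{lemm}
\begin{proof}
The first claim holds because $g(t_i,t_{i+1})\prod_{l<j}g(t_j,t_l)$ is invariant under $\sigma_i$. For the second, apply induction on $r$ to $H_{r-1}D$. The left side of \eqref{hsum} becomes
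\[
q^{1-r}D+\sum_{i<r}\Bigl(g(t_i,t_r)D^{(i)}+\frac{\epsilon t_r}{t_r-t_i}D\Bigr)\prod_{j\ne i,r}g(t_i,t_j).
\]
The coefficient of $D$ is the partial fraction expansion of $\prod_{j<r}g(t_r,t_j)$ in $t_r$.
\end{proof}

Consider the functions $\mu_a=1-y_a/t^a_1$ and $\mu'_a=1-y_{a+1}/t^a_1$ of one variable of level $a$. For Bethe vectors defined by projections of currents, the next statement is the zero mode formula of \cite[Section~4]{LP}. We derive it from \eqref{TT}.

\begin{prop}\label{zero}
The function $B_\xi$ is symmetric within each level. If $\xi=\nu+\alpha_a$ with $\nu_a\geq0$, then
\begin{equation}\label{zerof}
\bigl(y_{a+1}q^{-\alpha_a\cdot\nu}\partial_a-y_a\partial'_a\bigr)B_\xi
=y_{a+1}q^{-\alpha_a\cdot\nu}\,\mu_a*B_\nu-y_a\,B_\nu*\mu'_a.
\end{equation}
\end{prop}
\begin{proof}
Write $r=\xi_a$ and $t_i=t^a_i$. Let $C_i$ be the vector obtained from $\mathbb B_\xi v$ by changing the column index of the line $a_i$ from $a+1$ to $a$. Let $D_i$ be obtained by changing its row index from $a$ to $a+1$.

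Add a line $0$ and let its variable tend to zero. With $R_-=R(0,w)$, relation \eqref{RTT} and the Yang--Baxter equation give
\[
\mathcal P\,L^{-(0)}\,\TT=\TT\,L^{-(0)}\,\mathcal P'.
\]
Here $\mathcal P$ and $\mathcal P'$ are products of $R_-^{(0,\ell)}$ over all lines $\ell$. Their orders are opposite to the orders of lines in $\mathbb T^{[1]}\cdots\mathbb T^{[n-1]}$ and in $\mathbb T^{[n-1]}\cdots\mathbb T^{[1]}$, respectively. On the line $0$ the matrix $R_-$ is lower triangular, with $(R_-)_{cc}=q^{-E_{cc}}$ and $(R_-)_{a+1,a}=-\epsilon E_{a,a+1}$. Take the entry $(a+1,a)$ on the line $0$, the entry defining $\mathbb B_\xi$ on the other lines, and apply the result to $v$. After division by $-\epsilon$ we get
\[
q^{-\xi_{a+1}}k_a^{-1}\Bigl(e_a\mathbb B_\xi v+\sum_iq^{1-i}D_i\Bigr)=\kappa_{a+1}^{-1}\sum_iq^{i-r}C_i.
\]
Since $k_{a+1}$ acts on $C_i$ by $\kappa_{a+1}q^{r-1-\xi_{a+1}}$, this reads
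\begin{equation}\label{eCD}
e_a\mathbb B_\xi v=K_a\sum_iq^{i-1}C_i-\sum_iq^{1-i}D_i.
\end{equation}

For the lines $a_i,a_{i+1}$, relation \eqref{RTT} and the Yang--Baxter equation also give
\[
R(t_i,t_{i+1})\,\TT=P\,(\sigma_i\TT)\,P\,R(t_i,t_{i+1}).
\]
The entries of this identity show that $\mathbb B_\xi$ is symmetric, that $C_r$ and $D_r$ are symmetric in $t_1,\dots,t_{r-1}$, and that
\begin{equation}\label{CD}
C_i=\bar H_iC_{i+1},\qquad D_i=H_iD_{i+1}.
\end{equation}

It remains to find $C_r$ and $D_r$. In both vectors the line $\ell=a_r$ has equal row and column indices $c$, where $c=a$ and $c=a+1$, respectively. Moving $T^{(\ell)}$ to the right end, we write
\[
\TT=\mathbb R_>\,\TT'\;T^{(\ell)}(t_r)\,\mathbb R_<.
\]
Here $\TT'$ is formed without the line $\ell$, and $\mathbb R_>$, $\mathbb R_<$ are the products of $R$-matrices of $\ell$ with the lines of higher and of lower levels. An $R$-matrix either keeps or exchanges two indices. Read from the left, $\ell$ meets in $\mathbb R_>$ a nondecreasing sequence of indices $\geq a+1$, so it leaves with an index $c'\geq c$. Read from the right, it meets in $\mathbb R_<$ a nonincreasing sequence of indices $\leq a$, so it leaves with an index $c''\leq c$. Since $T_{c'c''}v=0$ for $c'>c''$, only the term with no exchange of distinct indices survives. Hence
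\[
C_r=\kappa_a(1-y_a/t_r)\,g(t_r,t^{a-1})\,\mathbb B_\nu v,\qquad
D_r=\kappa_{a+1}(1-y_{a+1}/t_r)\,g(t^{a+1},t_r)\,\mathbb B_\nu v,
\]
with $t_r$ omitted in $\mathbb B_\nu$. Now \eqref{eCD}, \eqref{CD}, and \eqref{hsum} for $q$ and for $q^{-1}$ yield
\[
e_a\mathbb B_\xi v=\kappa_aK_a\,(\mu_a*\mathbb B_\nu)v-\kappa_{a+1}(\mathbb B_\nu*\mu'_a)v.
\]
Put $K=\kappa_a/\kappa_{a+1}$. For $\psi\in U^-$ of degree $\xi$, the formula for $[e_a,f_b]$ gives
\[
\epsilon\,e_a\psi v=\bigl(Kq^{-\alpha_a\cdot\nu}\partial_a\psi-K^{-1}\partial'_a\psi\bigr)v.
\]
Since $K^2=y_{a+1}/y_a$, formula \eqref{zerof} follows.
\end{proof}

\section{Local weight functions}
Let $\omega$ be a word with $p$ letters $\sE$ and $r$ letters $\sS$. From left to right, the letters $\sE$ carry variables $u_1,\dots,u_p$ and the letters $\sS$ carry variables $w_1,\dots,w_r$. The pairs $(i,j)$ such that the $i$-th $\sS$ precedes the $j$-th $\sE$ are the cells of a Young diagram.

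Attach to each letter a space $\mathbb C^2$ with basis $|0\rangle,|1\rangle$. With $g=g(w,u)$, define the stochastic six-vertex matrix $\cR(w,u)$ by
\[
\begin{aligned}
|11\rangle&\mapsto g\,|11\rangle,&\qquad |10\rangle&\mapsto q\,|10\rangle+(g-q)\,|01\rangle,\\
|00\rangle&\mapsto g\,|00\rangle,&|01\rangle&\mapsto q^{-1}|01\rangle+(g-q^{-1})\,|10\rangle.
\end{aligned}
\]
It is a diagonal twist of $R(w,u)$ for $n=2$, so it satisfies the Yang--Baxter equation. Let $\langle+|=\langle0|+\langle1|$ and $\pi(z)=|1\rangle-(y/z)|0\rangle$, where $y$ is a parameter. Directly from the definition,
\begin{equation}\label{stoch}
\langle{+}{+}|\,\cR(w,u)=g\,\langle{+}{+}|,\qquad \cR(w,u)\,\pi(w)\otimes\pi(u)=g\;\pi(w)\otimes\pi(u).
\end{equation}
Let $\cM_\omega$ be the product of $\cR(w_i,u_j)$ over all cells, written in lexicographic order. The factor $\cR(w_i,u_j)$ acts in the spaces of the $i$-th $\sS$ and the $j$-th $\sE$. The \emph{local weight function} is
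\begin{equation}\label{Z}
Z_\omega(u;w;y)=\langle1,\dots,1;+,\dots,+|\;\cM_\omega\;|\pi(w_1),\dots,\pi(w_r);1,\dots,1\rangle,
\end{equation}
where the spaces of the letters $\sS$ are listed first. It is a sum of products of linear factors and their inverses over six-vertex configurations on the diagram.

We extend $Z_\omega$ linearly in $\omega$ and introduce two more letters,
\begin{equation}\label{RL}
\sR=\epsilon^{-1}(\sS\sE-q^{-1}\sE\sS),\qquad \sL=\epsilon^{-1}(\sS\sE-q\,\sE\sS)=\sR-\sE\sS.
\end{equation}
Each of them carries one $u$ and one $w$. Below, $u_{>1}$ and $w_{>1}$ denote collections without their first variable, and $u_{\leq p}$, $w_{\leq r}$ denote initial segments. We omit $y$ from the arguments.

\begin{lemm}\label{local}
Let $\omega$ carry $p$ variables $u$ and $r$ variables $w$. Then
\begin{align}
Z_{\sE\omega}&=Z_\omega(u_{>1};w),\qquad Z_{\omega\sS}=Z_\omega(u;w_{\leq r}),\label{ES}\\
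Z_{\sS\omega}&=\Bigl(1-\frac y{w_1}\Bigr)g(w_1,u)\,Z_\omega(u;w_{>1})
+yq^{r-p}H_1\cdots H_r\bigl[w_{r+1}^{-1}Z_\omega(u;w_{\leq r})\bigr],\label{Sleft}\\
Z_{\omega\sE}&=\Bigl(1-\frac y{u_{p+1}}\Bigr)g(w,u_{p+1})\,Z_\omega(u_{\leq p};w)
+yq^{r-p}u_{p+1}^{-1}H_p\cdots H_1\,Z_\omega(u_{>1};w),\label{Eright}
\end{align}
where the $H_i$ act on $w$ in \eqref{Sleft} and on $u$ in \eqref{Eright}. Moreover,
\begin{equation}\label{RLrule}
Z_{\sR\omega}=\frac{w_1-y}{w_1-u_1}\,g(w_1,u_{>1})\,Z_\omega(u_{>1};w_{>1}),\qquad
Z_{\omega\sL}=\frac{u_{p+1}-y}{w_{r+1}-u_{p+1}}\,g(w_{\leq r},u_{p+1})\,Z_\omega(u_{\leq p};w_{\leq r}).
\end{equation}
\end{lemm}
\begin{proof}
By linearity we may assume that $\omega$ is a word in $\sE,\sS$. The letters added in \eqref{ES} belong to no cell, which proves those formulae.

Write $\sS^0$ for a letter $\sS$ whose covector $\langle1|$ in \eqref{Z} is replaced by $\langle0|$. Write $\sE^0$ for a letter $\sE$ whose vector $|1\rangle$ is replaced by $|0\rangle$. We claim that
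\begin{equation}\label{moves}
\begin{aligned}
Z_{\ldots\sS^0\sE\ldots}&=q^{-1}Z_{\ldots\sE\sS^0\ldots},&\qquad
Z_{\ldots\sS^0\sS\ldots}&=qH_i\,Z_{\ldots\sS\sS^0\ldots},\\
Z_{\ldots\sS\sE^0\ldots}&=q\,Z_{\ldots\sE^0\sS\ldots},&
Z_{\ldots\sE\sE^0\ldots}&=q^{-1}H_j\,Z_{\ldots\sE^0\sE\ldots},
\end{aligned}
\end{equation}
where the displayed letters in the right column carry $w_i,w_{i+1}$ and $u_j,u_{j+1}$.

In the left column, the cell of the two displayed letters acts last on its $w$-space and first on its $u$-space. The boundary states leave one possibility for this cell, of weight $q^{-1}$ or $q$.

In the right column, the two displayed letters give rows, or columns, of equal length. For rows, pass $\cR(w_i,w_{i+1})$ through them by the Yang--Baxter equation, absorb it by the second identity in \eqref{stoch}, and take the component $\langle01|$. For columns, pass $\cR(u_j,u_{j+1})$ through them, absorb it by the first identity, and take the component $|10\rangle$. We get
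\[
\begin{aligned}
q^{-1}Z_{\ldots\sS^0\sS\ldots}+(g-q)Z_{\ldots\sS\sS^0\ldots}&=g\,\sigma_iZ_{\ldots\sS\sS^0\ldots},&\qquad g&=g(w_i,w_{i+1}),\\
q\,Z_{\ldots\sE\sE^0\ldots}+(g-q)Z_{\ldots\sE^0\sE\ldots}&=g\,\sigma_jZ_{\ldots\sE^0\sE\ldots},& g&=g(u_j,u_{j+1}).
\end{aligned}
\]
This proves \eqref{moves}.

The first row of $\sS\omega$ acts last, and the last column of $\omega\sE$ acts first. So \eqref{stoch} gives
\begin{align*}
Z_{\sS\omega}+Z_{\sS^0\omega}&=(1-y/w_1)\,g(w_1,u)\,Z_\omega(u;w_{>1}),\\
Z_{\omega\sE}-(y/u_{p+1})\,Z_{\omega\sE^0}&=(1-y/u_{p+1})\,g(w,u_{p+1})\,Z_\omega(u_{\leq p};w).
\end{align*}
By \eqref{moves},
\[
Z_{\sS^0\omega}=q^{r-p}H_1\cdots H_rZ_{\omega\sS^0},\qquad Z_{\omega\sE^0}=q^{r-p}H_p\cdots H_1Z_{\sE^0\omega}.
\]
Since $Z_{\omega\sS^0}=-(y/w_{r+1})Z_{\omega\sS}$ and $Z_{\sE^0\omega}=Z_{\sE\omega}$, we obtain \eqref{Sleft} and \eqref{Eright}.

Finally, expand $\sR\omega$ and $\omega\sL$ by \eqref{RL} and apply \eqref{ES}--\eqref{Eright}. The terms containing the $H_i$ cancel. The other terms give \eqref{RLrule}, because $g(w,u)-q^{-1}=\epsilon w/(w-u)$ and $g(w,u)-q=\epsilon u/(w-u)$.
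\end{proof}

In the rational case, define $H_i$, $\cR$ and $\cM_\omega$ with $q=1$ and the rational function $g$.

\begin{lemm}\label{rat}
For a word $\omega$ in $\sE,\sS,\sR,\sL$, the function $Z_\omega$ has a rational limit, also denoted by $Z_\omega$. The limits satisfy \eqref{ES} and \eqref{RLrule}, and
\begin{equation}\label{ratrule}
Z_{\sS\omega}=H_1\cdots H_r\,Z_\omega(u;w_{\leq r}),\qquad Z_{\sL\omega}=Z_{\sR\omega}-Z_{\sE\sS\omega}.
\end{equation}
They can be computed as follows. Substitute $\sL=\sR-\sE\sS$ and $\sR=\sS^\bullet\sE-\sE\sS^\bullet$, where $\sS^\bullet$ is a marked letter $\sS$. For a word in $\sE,\sS,\sS^\bullet$, let $\delta_i=1$ if the $i$-th letter $\sS$ is marked and $\delta_i=0$ otherwise. Then
\begin{equation}\label{Zrat}
Z_\omega=\sum_{\rho\in\{0,1\}^r}\langle\delta;1,\dots,1|\,\cM_\omega\,|\rho;1,\dots,1\rangle
\prod_{i:\ \rho_i=1}\bigl(w_i-y-\#\{l<i:\rho_l=0\}\bigr).
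\end{equation}
\end{lemm}
\begin{proof}
Lemma \ref{local} and \eqref{RL} compute $Z_\omega$ from $Z_\varnothing=1$ by adding letters on the left. Each step has a rational limit, and $y/w_i\to1$. This proves the first two claims.

It remains to check that \eqref{Zrat} obeys the same recursion. Formulae \eqref{ES} are clear. Let $\Omega_\rho$ be the product in \eqref{Zrat} and $\Omega=\sum_\rho\Omega_\rho|\rho\rangle$. If $\rho_i=\rho_{i+1}$, then $\Omega_\rho$ is symmetric in $w_i,w_{i+1}$. Also $\Omega_{\ldots01\ldots}=H_i\Omega_{\ldots10\ldots}$ and $H_i^2=1$. Hence
\[
\cR(w_i,w_{i+1})\,\Omega=g(w_i,w_{i+1})\,P\sigma_i\Omega.
\]
The proof of \eqref{moves} now shows that an unmarked $\sS$ moves to the right past $\sE$ with no factor, and past $\sS$ or $\sS^\bullet$ with the operator $H_i$. This gives the first formula in \eqref{ratrule}. Since $\langle11|\cR=g\langle11|$, we also have $Z_{\sS^\bullet\omega}=(w_1-y)\,g(w_1,u)\,Z_\omega(u;w_{>1})$. This gives the rule for $Z_{\sR\omega}$.
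\end{proof}

\section{Main theorem}
We first pair the weight function with an arbitrary monomial, and then state the main theorem.

For a word $\varphi$ in $f_1,\dots,f_{n-1}$ and $k=1,\dots,n$, let $\omega_k(\varphi)$ be obtained by replacing $f_{k-1}$ with $\sE$, replacing $f_k$ with $\sS$, and erasing all other letters. The collections $t^0$ and $t^n$ are empty.

\begin{prop}\label{words}
For every word $\varphi$ of degree $\xi$,
\begin{equation}\label{wordf}
(\varphi,B_\xi(t))=\Symb\prod_{k=1}^{n}Z_{\omega_k(\varphi)}(t^{k-1};t^k;y_k).
\end{equation}
The factors with $k=1$ and $k=n$ are equal to $1$.
\end{prop}
\begin{proof}
The last claim follows from \eqref{ES}. Denote the right side of \eqref{wordf} by $W(\varphi)$, and regard both sides as linear maps on the free algebra in the $f_a$. For a word $\varphi$ of degree $\nu$ put
\[
d_a\varphi=y_{a+1}q^{-\alpha_a\cdot\nu}f_a\varphi-y_a\,\varphi f_a.
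\]
We show that
\begin{equation}\label{Wrec}
W(d_a\varphi)=y_{a+1}q^{-\alpha_a\cdot\nu}\,\mu_a*W(\varphi)-y_a\,W(\varphi)*\mu'_a.
\end{equation}
Let $r=\nu_a$, let $t_1,\dots,t_{r+1}$ be the variables of level $a$, and set
\[
F=t_{r+1}^{-1}\,Z_{\omega_a(\varphi)}(t^{a-1};t_1,\dots,t_r;y_a),\qquad
G=Z_{\omega_{a+1}(\varphi)}(t_2,\dots,t_{r+1};t^{a+1};y_{a+1}).
\]
Let $J$ be the product of the factors with $k\ne a,a+1$. It does not depend on $t^a$. Multiplying $\varphi$ by $f_a$ adds $\sS$ to $\omega_a$ and $\sE$ to $\omega_{a+1}$ on the same side. By Lemma \ref{local} and \eqref{symsh},
\begin{align*}
W(f_a\varphi)&=\mu_a*W(\varphi)+y_aq^{r-\nu_{a-1}}\Symb\bigl[(H_1\cdots H_rF)\,G\,J\bigr],\\
W(\varphi f_a)&=W(\varphi)*\mu'_a+y_{a+1}q^{\nu_{a+1}-r}\Symb\bigl[F\,(H_r\cdots H_1G)\,J\bigr].
\end{align*}
The two symmetrizations are equal by Lemma \ref{hecke}. Since $\alpha_a\cdot\nu=2r-\nu_{a-1}-\nu_{a+1}$, they cancel in $W(d_a\varphi)$. This proves \eqref{Wrec}.

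By Proposition \ref{zero}, the left side of \eqref{wordf} satisfies the same recursion. The elements $y_{a+1}^{-1}q^{\alpha_a\cdot\nu}d_a\varphi$ of a given nonzero degree form a basis of that homogeneous component of the free algebra. Indeed, their matrix with respect to the words $f_a\varphi$ is polynomial in the independent variables $y_a/y_{a+1}$, and it is the identity when these variables vanish. Both sides of \eqref{wordf} equal $1$ for the empty word, so the claim follows by induction on the degree.
\end{proof}

For $j<i$, denote by $[j,i]$ the root $\alpha_j+\dots+\alpha_{i-1}$, and put $e_{[j,i]}=e_{ij}$. A total ordering $\prec$ of the roots is normal if $[j,i]$ lies between $[j,k]$ and $[k,i]$ for all $j<k<i$. Given such an ordering, define the \emph{type} of $\alpha=[j,i]$ at $k$ by
\[
\tau_k(\alpha)=\begin{cases}
\sS,&k=j,\\
\sR,&j<k<i\ \text{ and }\ [j,k]\prec[k,i],\\
\sL,&j<k<i\ \text{ and }\ [j,k]\succ[k,i],\\
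\sE,&k=i.
\end{cases}
\]
For other $k$, the type is the empty word. Define the root vector $F_\alpha=F^{(i-1)}$ by
\begin{equation}\label{F}
F^{(j)}=f_j,\qquad F^{(k)}=q^{\pm1}f_kF^{(k-1)}-F^{(k-1)}f_k\quad(j<k<i),
\end{equation}
with the upper sign if $\tau_k(\alpha)=\sR$ and the lower sign if $\tau_k(\alpha)=\sL$. Its rational limit is $e_\alpha$.

Let $\bc=(c_\alpha)$ be a collection of nonnegative integers. List the roots in the order $\prec$, repeating each $\alpha$ exactly $c_\alpha$ times. Let $\omega_k(\bc)$ be the word formed by the types at $k$ of the roots in this list.

\begin{thrm}\label{main}
Let $\prec$ be any normal ordering. Then the $F_\alpha$ are, up to scalar factors, Lusztig's root vectors for this ordering, and
\begin{equation}\label{mainf}
B_\xi(t)=\sum_{\bc}\;\Symb\Bigl[\,\prod_{k=2}^{n-1}Z_{\omega_k(\bc)}(t^{k-1};t^k;y_k)\Bigr]\;
\rprod_\alpha\frac{F_\alpha^{c_\alpha}}{(c_\alpha)_q!}.
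\end{equation}
The sum is over all $\bc$ with $\sum_\alpha c_\alpha\alpha=\xi$, the last product follows $\prec$, and $Z_\omega$ is given by \eqref{Z} and \eqref{RL}.

In the rational case, \eqref{mainf} holds with $e_\alpha^{c_\alpha}/c_\alpha!$ in the last product and with $Z_\omega$ given by Lemma~\ref{rat}. In that case the list defining the words $\omega_k(\bc)$ may be arranged in any order, the same for all $k$.
\end{thrm}

\begin{ex}
Let $n=3$ and $\xi=\alpha_1+\alpha_2$. Write $u=t^1_1$, $w=t^2_1$, $y=y_2$. The two normal orderings give
\begin{align*}
B_\xi&=f_1f_2+\frac{w-y}{w-u}\,(qf_2f_1-f_1f_2)\\
&=\frac{q(w-y)-q^{-1}(u-y)}{w-u}\,f_2f_1+\frac{u-y}{w-u}\,(q^{-1}f_2f_1-f_1f_2).
\end{align*}
The coefficients are $Z_{\sE\sS},Z_\sR$ in the first line and $Z_{\sS\sE},Z_\sL$ in the second.
\end{ex}

\section{Proof of Theorem \ref{main}}
A monomial of degree $[j,i]$ in $U^-$ is determined by the relative order of $f_{k-1}$ and $f_k$ for each $j<k<i$. So this homogeneous component is a tensor product, over $j<k<i$, of planes with basis $\sE\sS,\sS\sE$. By the definition of $\partial_a$, the form on it is the tensor product of the forms
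\[
(\sE\sS,\sE\sS)=(\sS\sE,\sS\sE)=1,\qquad(\sE\sS,\sS\sE)=q^{-1}.
\]
In particular,
\begin{equation}\label{gram}
(\sR,\sE\sS)=0,\qquad(\sR,\sS\sE)=q^{-1},\qquad(\sL,\sE\sS)=-1,\qquad(\sL,\sS\sE)=0.
\end{equation}
For a root $\beta=[j,i]$ with any choice of types $\tau_k(\beta)\in\{\sR,\sL\}$, $j<k<i$, put $X_\beta=\bigotimes_k\tau_k(\beta)\in U^-$. Proposition \ref{words} gives, by multilinearity,
\begin{equation}\label{Xpair}
(X_{\beta_1}\cdots X_{\beta_N},B_\xi)=\Symb\prod_{k=2}^{n-1}Z_{\tau_k(\beta_1)\cdots\tau_k(\beta_N)}(t^{k-1};t^k;y_k),
\qquad \xi=\beta_1+\dots+\beta_N.
\end{equation}
In the rest of this section the types are those given by $\prec$. By \eqref{F}, $F_\alpha=\bigotimes_k(q^{\pm1}\sS\sE-\sE\sS)$. Hence $F_\alpha$ is proportional to $X_\alpha$, and $(X_\alpha,F_\alpha)=1$ by \eqref{gram}.

\begin{lemm}\label{cuts}
Let $\alpha=[j,i]$, let $j=k_0<k_1<\dots<k_r=i$ with $r\geq2$, and put $\beta_l=[k_{l-1},k_l]$. Then for some $0<l<r$, either $\tau_{k_l}(\alpha)=\sR$ and $\beta_l\prec\beta_{l+1}$, or $\tau_{k_l}(\alpha)=\sL$ and $\beta_l\succ\beta_{l+1}$.
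\end{lemm}
\begin{proof}
Reversing the ordering interchanges $\sR$ and $\sL$, so we may assume that $\tau_{k_1}(\alpha)=\sR$. Let $s<r$ be the largest index such that $\alpha$ has type $\sR$ at $k_1,\dots,k_s$. Type $\sR$ at $k$ means $[j,k]\prec\alpha\prec[k,i]$. Thus $\beta_1\prec\alpha$.

We claim that $\alpha\prec\beta_{s+1}$. This is immediate if $s=r-1$. Otherwise $[j,k_s]\prec\alpha\prec[j,k_{s+1}]$, and normality gives $[j,k_{s+1}]\prec\beta_{s+1}$. So $\beta_1\prec\beta_{s+1}$, and therefore $\beta_l\prec\beta_{l+1}$ for some $l\leq s$.
\end{proof}

Write $F^{\bc}$ and $X^{\bc}$ for the products of $F_\alpha^{c_\alpha}$ and of $X_\alpha^{c_\alpha}$ in the order $\prec$.

\begin{prop}\label{dual}
The $F_\alpha$ are proportional to Lusztig's root vectors. The elements $F^{\bc}$ form a basis of $U^-$, and $(X^{\bc},F^{\bd})=\delta_{\bc,\bd}\prod_\alpha(c_\alpha)_q!$.
\end{prop}
\begin{proof}
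Every normal ordering comes from a reduced decomposition of the longest permutation \cite{P}. We use the following result of Lusztig \cite[Proposition 38.2.3, Corollary 40.2.2]{L}. Ordered monomials in the root vectors $\theta_\alpha$ attached to this decomposition form an orthogonal basis of $U^-$, and
\[
\Bigl(\rprod_\alpha\theta_\alpha^{c_\alpha},\ \rprod_\alpha\theta_\alpha^{c_\alpha}\Bigr)=\prod_\alpha(\theta_\alpha,\theta_\alpha)^{c_\alpha}\,(c_\alpha)_q!.
\]
An ordered monomial of degree $\alpha$ other than $\theta_\alpha$ is the ordered product of $\theta_{\beta_1},\dots,\theta_{\beta_r}$ for a subdivision as in Lemma \ref{cuts}. Take $l$ from that lemma. If $\tau_{k_l}(\alpha)=\sR$, then $f_{k_l-1}$ precedes $f_{k_l}$ in every word of this product. If $\tau_{k_l}(\alpha)=\sL$, it follows $f_{k_l}$ in every word. In both cases the product is orthogonal to $X_\alpha$ by \eqref{gram}. So $X_\alpha$ and $F_\alpha$ are proportional to $\theta_\alpha$, and the claim follows from $(X_\alpha,F_\alpha)=1$.
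\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dual}, the coefficient of $F^{\bc}/\prod_\alpha(c_\alpha)_q!$ in $B_\xi$ is $(X^{\bc},B_\xi)$. Formula \eqref{Xpair} evaluates it and gives \eqref{mainf}. The rational formula follows by passing to the limit with Lemma \ref{rat}.

For the last claim, let $\psi$ be a word in the $f_a$. The pairing $(X_{\beta_1}\cdots X_{\beta_N},\psi)$ is a sum over all ways of splitting $\psi$ into subwords $\psi_1,\dots,\psi_N$. Each term is a power of $q$ times $\prod_l(X_{\beta_l},\psi_l)$. By \eqref{gram}, the sum is a Laurent polynomial in $q$, and its value at $q=1$ does not depend on the order of the factors $X_{\beta_l}$. By \eqref{mainf}, $B_\xi$ is a combination of words whose coefficients have rational limits. So the limit of \eqref{Xpair} does not depend on the order either.
\end{proof}

\section{Product formulae}
For $j\leq m<i$, let $X^m_{[j,i]}$ be the element $X_{[j,i]}$ with type $\sL$ at the inner points $k\leq m$ and type $\sR$ at the inner points $k>m$. Define a function of one variable of each level $j,\dots,i-1$ by
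\[
P^m_{[j,i]}=\prod_{k=j+1}^{m}\frac{t^{k-1}_1-y_k}{t^k_1-t^{k-1}_1}\;\prod_{k=m+1}^{i-1}\frac{t^{k}_1-y_k}{t^k_1-t^{k-1}_1}.
\]
By \eqref{ES} and \eqref{RLrule}, letters $\sE,\sR$ can be removed from the left end of a word, and letters $\sS,\sL$ from the right end, at the cost of explicit factors. We call this \emph{peeling}. A peeled letter $\sR$ or $\sL$ contributes $Z_\sR$ or $Z_\sL$. There is also a factor $g(w,u)$ for every pair consisting of the peeled letter and a remaining letter, in which the earlier letter carries $w$ and the later one carries $u$. These are exactly the factors $g$ in \eqref{symsh}.

The lexicographic ordering of the roots $[j,i]$ is normal, and all its inner types are $\sR$. Denote its root vectors \eqref{F} by $G_\alpha$. Relation \eqref{RTT} gives
\begin{equation}\label{LL}
q^{\delta_{ac}}L^+_{ab}L^+_{cd}-q^{\delta_{bd}}L^+_{cd}L^+_{ab}=\epsilon\,(\mathbf 1_{b>d}-\mathbf 1_{a<c})\,L^+_{cb}L^+_{ad}.
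\end{equation}
Taking $(a,b,c,d)=(j,k,k,k+1)$ and comparing with \eqref{F}, we get $L^+_{ji}=\epsilon\,G_{[j,i]}k_j$. So the $G_\alpha$ are the usual $q$-analogues of the $e_{ij}$.

Fix $1\leq m<n$. Let $\bc$ be a collection of nonnegative integers indexed by the roots $[j,i]$ with $j\leq m<i$, and put $|\bc|=\sum_\alpha c_\alpha\alpha$. Let $G^{\bc}$, $X^{m,\bc}$ and $P^{m,\bc}$ be the lexicographically ordered products of the $G_\alpha$, $X^m_\alpha$ and $P^m_\alpha$, each repeated $c_\alpha$ times. The last one is a shuffle product.

\begin{thrm}\label{split}
In the trigonometric case, for every $1\leq m<n$,
\begin{equation}\label{splitf}
B_\xi=\sum_{\nu'+|\bc|+\nu''=\xi}q^{-|\bc|\cdot\nu'}\;\frac{G^{\bc}}{\prod_\alpha(c_\alpha)_q!}\;\bigl(B_{\nu'}*P^{m,\bc}*B_{\nu''}\bigr).
\end{equation}
Here $\nu'$ is a nonnegative combination of the $\alpha_a$ with $a<m$, and $\nu''$ is one of the $\alpha_a$ with $a>m$. Thus $B_{\nu'}$ and $B_{\nu''}$ are the weight functions for $\gl_m$ and $\gl_{n-m}$, with highest weights $(\Lambda^1,\dots,\Lambda^m)$ and $(\Lambda^{m+1},\dots,\Lambda^n)$.
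\end{thrm}
\begin{proof}
The last statement follows from Proposition \ref{words}. Let $U'$ and $U''$ be the subalgebras generated by the $f_a$ with $a<m$ and with $a>m$. Take words $\varphi'\in U'$ and $\varphi''\in U''$ of degrees $\nu'$ and $\nu''$, and apply Proposition \ref{words} to $\varphi'X^{m,\bc}\varphi''$. For $k\leq m$, the $k$-th word is $\omega_k(\varphi')$ followed by letters $\sS,\sL$. For $k>m$, it consists of letters $\sE,\sR$ followed by $\omega_k(\varphi'')$. Peeling and \eqref{symsh} give
\begin{equation}\label{peel}
(\varphi'X^{m,\bc}\varphi'',B_\xi)=(\varphi',B_{\nu'})*P^{m,\bc}*(\varphi'',B_{\nu''}).
\end{equation}
We claim that for homogeneous $\psi'\in U'$ and $\psi''\in U''$,
\begin{equation}\label{orth}
(\varphi'X^{m,\bc}\varphi'',\,G^{\bd}\psi'\psi'')=\delta_{\bc,\bd}\;q^{|\bc|\cdot\nu'}\,(\varphi',\psi')\,(\varphi'',\psi'')\prod_\alpha(c_\alpha)_q!.
\end{equation}
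Suppose that this is proved, and let $\psi',\psi''$ run over homogeneous bases of $U',U''$. Then the elements $G^{\bd}\psi'\psi''$ are linearly independent, and by counting dimensions they form a basis of $U^-$. Formulae \eqref{peel} and \eqref{orth} then give \eqref{splitf}.

By \eqref{gram}, $G_{[j,i]}$ pairs nontrivially only with the monomial $f_{i-1}\cdots f_j$, and $X^m_{[j,i]}$ only with a monomial all of whose words end in $f_m$. Hence
\[
\partial_aG^{\bd}=0\quad(a<m),\qquad\partial'_aG^{\bd}=0\quad(a>m),\qquad\partial'_aX^{m,\bc}=0\quad(a\ne m).
\]
Move $\varphi'$ and $\varphi''$ to the second argument of the form. By the first two identities, the resulting derivations act only on $\psi'$ and $\psi''$, and they produce the factor $q^{|\bd|\cdot\nu'}$. By the third identity, the pairing vanishes unless they reduce $\psi'$ and $\psi''$ to scalars. So it remains to compute $(X^{m,\bc},G^{\bd})$.

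Let $\mathcal I=\sum_{a<m}f_aU^-$. This right ideal is orthogonal to $G^{\bd}$. Write $X_{[j,i]}=X^j_{[j,i]}$ for the element with all inner types $\sR$, which is proportional to $G_{[j,i]}$. From $\sL=\sR-\sE\sS$ we get
\[
X^m_{[j,i]}=X_{[j,i]}-\sum_{k=j+1}^mX^{k-1}_{[j,k]}\,X_{[k,i]}\;\in\;X_{[j,i]}+\sum_{a=j}^{m-1}f_aU^-.
\]
If $j'\leq j\leq a<m<i'$, then \eqref{LL} shows that $X_{[j',i']}$ and $f_a$ commute up to a power of $q$. So any product $Y$ of such elements $X_{[j',i']}$ satisfies $YX^m_{[j,i]}\equiv YX_{[j,i]}$ modulo $\mathcal I$. Replacing the factors of $X^{m,\bc}$ one by one from the left, we obtain $X^{m,\bc}\equiv X^{\bc}$ modulo $\mathcal I$. Proposition \ref{dual} for the lexicographic ordering now gives \eqref{orth}.
\end{proof}

\begin{remark}
In the rational limit the factors of $G^{\bc}$ commute, and \eqref{splitf} becomes the recursion of \cite[Theorem~5.5]{KT2}, written in terms of the shuffle product. For $n=4$ and $m=2$, formula \eqref{splitf} is an expansion in the $q$-analogues of the monomials ordered as $e_{32}e_{31}e_{42}e_{41}e_{21}e_{43}$, up to powers of $q$. This is the example named in \cite{KT1,KT2} as the obstacle in the trigonometric case.
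\end{remark}

We say that a function \emph{has product form} if it equals $\Symb\bigl[\Psi(t)\prod_s(\ell_s(t)-y_{k_s})\bigr]$. Here $\Psi$ is any rational function, the $\ell_s$ are polynomials of degree at most one, and neither depends on $y_1,\dots,y_n$.

\begin{thrm}\label{crit}
In the rational case, the following properties of a normal ordering are equivalent.
\begin{itemize}
\item[\rm(a)] There are no $\alpha$ and $k$ with $\tau_k(\alpha)=\sR$ and $\tau_{k+1}(\alpha)=\sL$.
\item[\rm(b)] For every $\xi$, all coordinates of $B_\xi(t)v$ in the basis \eqref{basis} have product form.
\end{itemize}
If they hold, let $m(\alpha)$ be the largest $k$ with $\tau_k(\alpha)\in\{\sS,\sL\}$. Then the coefficient of the ordered product $\prod_\alpha e_\alpha^{c_\alpha}/c_\alpha!$ in $B_\xi$ is
\begin{equation}\label{prodf}
P^{m(\beta_1)}_{\beta_1}*\dots*P^{m(\beta_N)}_{\beta_N},
\end{equation}
where $\beta_1,\dots,\beta_N$ is any list that contains each $\alpha$ exactly $c_\alpha$ times and has $m(\beta_1)\leq\dots\leq m(\beta_N)$.
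\end{thrm}
\begin{proof}
Assume (a). Then $\alpha$ has type $\sS$ or $\sL$ at its points $k\leq m(\alpha)$, and type $\sR$ or $\sE$ at its other points. Use the list $\beta_1,\dots,\beta_N$ in Theorem \ref{main}. In every word $\omega_k(\bc)$, the letters $\sE,\sR$ precede the letters $\sS,\sL$. Peeling gives \eqref{prodf}, which has product form by \eqref{symsh}.

Now suppose that $\tau_k(\alpha)=\sR$ and $\tau_{k+1}(\alpha)=\sL$. Consider the coordinate of the ordered product of $e_\alpha$ and $e_{k+1,k}$, computed with the list $(\alpha,\alpha_k)$. Level $k$ has two variables, and each other level has at most one. Put
\[
a_i=t^k_i-t^{k-1}_1,\qquad b_i=t^{k+1}_1-t^k_i\quad(i=1,2),\qquad z_1=t^{k-1}_1-y_k,\qquad z_2=t^{k+1}_1-y_{k+1}.
\]
Up to a nonzero factor independent of $t^k,y_k,y_{k+1}$, the coordinate is
\[
Q=\Symb\bigl[Z_{\sR\sS}\,Z_{\sL\sE}\bigr]=\Symb\Bigl[\Bigl(1+\frac{z_1}{a_1}\Bigr)\Bigl(\frac{z_2(b_2+1)}{b_1b_2}-1\Bigr)\Bigr].
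\]
Using $a_1+b_1=a_2+b_2$, we find
\begin{equation}\label{Q}
\begin{aligned}
a_1a_2b_1b_2\,Q={}&z_1z_2\,(a_1b_1+a_2b_2+a_1+b_1+1)-z_1b_1b_2\,(a_1+a_2+1)\\
&+z_2a_1a_2\,(b_1+b_2+1)-2a_1a_2b_1b_2.
\end{aligned}
\end{equation}
Suppose that the coordinate has product form. It depends on both $y_k$ and $y_{k+1}$, so the product contains factors $\ell-y_k$ and $\ell'-y_{k+1}$. The symmetrization has two terms, exchanged by $\sigma_1\colon t^k_1\leftrightarrow t^k_2$. The substitution $y_k=\ell$, $y_{k+1}=\sigma_1\ell'$ kills both. Thus \eqref{Q} vanishes identically in $t$ for some polynomials $z_1(t),z_2(t)$ of degree at most one.

On the hyperplane $a_1=0$, the right side of \eqref{Q} equals $z_1(a_2+1)\bigl((b_2+1)z_2-b_1b_2\bigr)$. The last factor is not identically zero there, since $b_2+1$ does not divide $b_1b_2$. So $z_1$ vanishes on this hyperplane. By the symmetry of \eqref{Q} in the indices of $a_i,b_i$, it also vanishes on $a_2=0$. Hence $z_1=0$. Then $z_2(b_1+b_2+1)=2b_1b_2$, which is impossible for a polynomial $z_2$. So (b) fails.
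\end{proof}

\begin{remark}
For $n=4$, normal orderings give eight bases \eqref{basis}. Five of them are reached by the recursions of \cite{TV1,KT2}, and seven satisfy (a). The remaining one is ordered as $e_{21}e_{43}e_{41}e_{42}e_{31}e_{32}$.

For general $n$, an assignment of $\sL$ or $\sR$ to the triples $j<k<i$ comes from a normal ordering if and only if, for each four-element set, it changes at most once along the lexicographic list of the four triples \cite{MS,Z}. Fix an integer $d$. Assign $\sL$ if $j+k+i<d$, assign $\sR$ if $j+k+i>d$, and choose freely if $j+k+i=d$. Every such assignment satisfies this condition and property (a). For some $d$ there are at least $\binom n3/(3n)$ free choices. So \eqref{prodf} applies to at least $2^{(n-1)(n-2)/18}$ different bases, whereas the number reached by \cite{KT2} is the Catalan number $\frac1n\binom{2n-2}{n-1}$.
\end{remark}

\begin{thebibliography}{BCG}

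\bibitem[BCG]{BCG} A.\,Borodin, I.\,Corwin, V.\,Gorin, Stochastic six-vertex model, {\it Duke Math. J.} {\bf 165} (2016), 563--624.

\bibitem[FO]{FO} B.\,Feigin, A.\,Odesskii, Vector bundles on an elliptic curve and Sklyanin algebras, {\it Amer. Math. Soc. Transl. Ser. 2} {\bf 185} (1998), 65--84.

\bibitem[GS]{GS} L.-H.\,Gwa, H.\,Spohn, Six-vertex model, roughened surfaces, and an asymmetric spin Hamiltonian, {\it Phys. Rev. Lett.} {\bf 68} (1992), 725--728.

\bibitem[KPT]{KPT} S.\,Khoroshkin, S.\,Pakuliak, V.\,Tarasov, Off-shell Bethe vectors and Drinfeld currents, {\it J. Geom. Phys.} {\bf 57} (2007), 1713--1732.

\bibitem[KR]{KR} P.\,P.\,Kulish, N.\,Yu.\,Reshetikhin, Diagonalisation of $GL(N)$ invariant transfer matrices and quantum $N$-wave system (Lee model), {\it J. Phys. A} {\bf 16} (1983), L591--L596.

\bibitem[KT1]{KT1} M.\,Kosmakov, V.\,Tarasov, New combinatorial formulae for nested Bethe vectors, {\it SIGMA} {\bf 21} (2025), 060, arXiv:2312.00980.

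\bibitem[KT2]{KT2} M.\,Kosmakov, V.\,Tarasov, New combinatorial formulae for nested Bethe vectors II, {\it Lett. Math. Phys.} {\bf 115} (2025), 12, arXiv:2402.15717.

\bibitem[Le]{Le} B.\,Leclerc, Dual canonical bases, quantum shuffles and $q$-characters, {\it Math. Z.} {\bf 246} (2004), 691--732.

\bibitem[LP]{LP} A.\,Liashyk, S.\,Pakuliak, Recurrence relations for off-shell Bethe vectors in trigonometric integrable models, arXiv:2109.07528.

\bibitem[LPR]{LPR} A.\,Liashyk, S.\,Pakuliak, E.\,Ragoucy, Rectangular recurrence relations in $\gl_n$ and $\mathfrak o_{2n+1}$ invariant integrable models, {\it SIGMA} {\bf 21} (2025), 078, arXiv:2412.05224.

\bibitem[Lu]{L} G.\,Lusztig, {\it Introduction to quantum groups}, Birkh\"auser, Boston, 1993.

\bibitem[MS]{MS} Yu.\,I.\,Manin, V.\,V.\,Schechtman, Arrangements of hyperplanes, higher braid groups and higher Bruhat orders, {\it Adv. Stud. Pure Math.} {\bf 17} (1989), 289--308.

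\bibitem[OPS]{OPS} A.\,Oskin, S.\,Pakuliak, A.\,Silantyev, On the universal weight function for the quantum affine algebra $U_q(\widehat{\gl}_N)$, {\it St.\,Petersburg Math. J.} {\bf 21} (2010), 651--680.

\bibitem[P]{P} P.\,Papi, A characterization of a special ordering in a root system, {\it Proc. Amer. Math. Soc.} {\bf 120} (1994), 661--665.

\bibitem[RTV]{RTV} R.\,Rim\'anyi, V.\,Tarasov, A.\,Varchenko, Partial flag varieties, stable envelopes, and weight functions, {\it Quantum Topol.} {\bf 6} (2015), 333--364.

\bibitem[TV1]{TV1} V.\,Tarasov, A.\,Varchenko, Combinatorial formulae for nested Bethe vectors, {\it SIGMA} {\bf 9} (2013), 048.

\bibitem[TV2]{TV2} V.\,Tarasov, A.\,Varchenko, Jackson integral representations for solutions of the Knizhnik--Zamolodchikov quantum equation, {\it St.\,Petersburg Math. J.} {\bf 6} (1994), 275--313.

\bibitem[Z]{Z} G.\,M.\,Ziegler, Higher Bruhat orders and cyclic hyperplane arrangements, {\it Topology} {\bf 32} (1993), 259--279.

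\end{thebibliography}
\end{document}
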